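\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Weyl}{\mathbb{A}}
\newcommand{\OCat}{\mathcal{O}}
\newcommand{\Inv}{\mathfrak{I}}
\newcommand{\Coinv}{\mathfrak{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cas}{\operatorname{cas}}
\newcommand{\cdet}{\operatorname{cdet}}
\numberwithin{equation}{section}
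\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{The Varagnolo-Vasserot equivalence at all levels, including the critical one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We extend the Varagnolo-Vasserot equivalence to the critical level. There, every block of a parabolic
category $\OCat$ for $\widehat{\gl}_m$ is equivalent to a block of the graded category $\OCat$ for
a cyclotomic rational Cherednik algebra at $t=0$ tensored with a polynomial algebra whose generators
have explicit degrees. The functor of coinvariants becomes reduction modulo half of these generators.
The same argument works at every other level, with no polynomial factor and no condition on the sizes
of the Levi blocks. The proof combines a comparison of Jantzen sum formulas with Darboux coordinates
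on the Feigin-Frenkel center.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix positive integers $n,s_1,\ldots,s_\ell$, their partial sum $m=s_1+\ldots+s_\ell$, and a complex number $\kappa$.
These data give two categories. One is the category $\OCat$, \cite{GGOR}, of a rational
Cherednik algebra $H$, \cite{EG}, for the group $G(\ell,1,n)$. The other is the part of the parabolic
category $\OCat$ for $\widehat{\gl}_m$, with Levi subalgebra $\gl_{s_1}\times\ldots\times\gl_{s_\ell}$ and
level $\kappa-m$, whose highest weights are $\ell$-multipartitions of $n$. Varagnolo and Vasserot, \cite{VV},
conjectured that the two are equivalent when $\kappa=-e$ is a negative integer. Losev, \cite{L1}, proved this
for $s_i\gg n$. Rouquier, Shan, Varagnolo and Vasserot, \cite{RSVV}, proved it for $s_i\geqslant n$, along
with an analog for irrational $\kappa$.

Both categories make sense for every $\kappa$. The value $\kappa=0$ is the critical level on one side and the
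point usually called $t=0$ on the other. Here both algebras have large centers and the standard modules have
infinite length. The Kazhdan-Lusztig tensor product and the KZ functor, on which \cite{L1,RSVV}
rely, are not available. The statement itself must also change. Already for $m=1$ the affine side is governed by a polynomial ring
in infinitely many variables, while $H$ is finite over a center of dimension $2n$.

We show that a polynomial ring accounts for the entire difference. At the critical level a block determines
the multiset $\beta=\{a_1,\ldots,a_m\}$ of coordinates of its $\rho$-shifted highest weights. Suppose for the
moment that these are positive integers. Let $E_\beta$ be the graded vector space with one basis vector of degree
$r\ell$ for each pair $(k,r)$ with $r\geqslant a_k$. Our main result, Theorem \ref{Thm:main}, gives an equivalence
\begin{equation}\label{eq:intro}
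\OCat^{\p}_{\mathrm{crit}}(\widehat{\gl}_m)_\beta\xrightarrow{\ \sim\ }
\OCat\bigl(H\otimes S(E_\beta\oplus E_\beta^*)\bigr)_\beta
\end{equation}
of categories of graded modules. It preserves standard, costandard and simple objects, and it turns the
functor of coinvariants into reduction modulo $E_\beta$. Neither side is truncated, and there is
no condition on the $s_i$. Non-integral and singular weights are allowed as well, so the theorem
describes every critical block of every parabolic category $\OCat$ for $\widehat{\gl}_m$, including the ordinary category $\OCat$.
For example, the block of $\widehat{\gl}_2$ with $\beta=\{1,2\}$ corresponds to
$H=\C[x,y]\rtimes\Z/2\Z$.

The critical level is the main subject of the paper, but the proof is uniform in $\kappa$. For $\kappa\neq0$
and arbitrary $s_i$ it shows that the functor of coinvariants itself induces an equivalence. This contains the
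equivalences at level $-e$ from \cite{L1,RSVV}, which we do not use.

\subsection{Ideas of proof}
We deform the parameters over $R=\C[[\hbar]]$, so that each standard module becomes a sublattice
$\Delta_R\subset\nabla_R$ of a costandard one. The character of $\nabla_R/\Delta_R$ is given by a Jantzen
sum formula. We obtain it on both sides from the degree of a Shapovalov determinant, following Kac and
Kazhdan, \cite{KK}. The two formulas agree for $\kappa\neq0$. For $\kappa=0$ they differ by the sum
formula of the Weyl algebra of $E_\beta$, and this is where $E_\beta$ comes from.

Theorem \ref{Thm:equi} turns an equality of sum formulas into an equivalence. It needs a left exact functor
that preserves costandard modules and is non-degenerate on standard ones. We use the dual of a functor of
coinvariants. Such functors go back to \cite{AST,S}. Ours is the cyclotomic version of \cite{VV}, except that
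we allow the action of the Levi subalgebra to be shifted by any character. To prove non-degeneracy we compute the
natural map from invariants to coinvariants on weight spaces for the Dunkl-Opdam subalgebra, \cite{DO},
using an intertwiner familiar from the theory of Jack polynomials, see \cite{Gr}.

At the critical level we also have to make the Weyl algebra act. We look for its generators in the
Feigin-Frenkel center, \cite{FF}, using the formulas of Chervov and Molev, \cite{CM}. As in \cite{FFR}, the center acts on coinvariants
by Gaudin Hamiltonians. A theorem of Mukhin, Tarasov and Varchenko, \cite{MTV}, then supplies central elements
that kill the coinvariants, in precisely the degrees of $E_\beta$. We straighten them by a quantum
Darboux-Weinstein argument, similar in spirit to the decomposition theorem of \cite{L2}.

\begin{Rem}
The closest earlier work at the critical level is by Przezdziecki, \cite{P}, who studied the functor of
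coinvariants for $\ell=1$. For $m=n$ he showed that it induces surjections between the centers and between endomorphism
rings of standard modules, and he computed it on simple highest weight modules. He also suggested that
the construction should extend to $\ell>1$. The affine category for $\ell=1$ is described in terms of opers in \cite{FG}.
For the restricted critical category $\OCat$, the linkage principle is proved in \cite{AF} and the subgeneric
blocks are studied in \cite{Fi}. We do not use these results.
\end{Rem}

\subsection{Structure of the paper}
Section \ref{S_cat} introduces the categories and states the main theorem. Section \ref{S_sum} compares
the sum formulas and proves the criterion for an equivalence. Section \ref{S_coinv} deals with the functor
of coinvariants, and Section \ref{S_center} with the center at the critical level. The proof is completed in Section \ref{S_proof}.

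\section{Categories of interest}\label{S_cat}
\subsection{Graded categories $\OCat$}\label{SS_general}
Each of our algebras is $\Z$-graded and has a triangular decomposition $U=U_+\otimes U_0\otimes U_-$, with
$U_+$ generated in positive degrees and $U_-$ in negative degrees. The algebra $U_0$ is either the enveloping
algebra of $\operatorname{Lie}G$ for a connected reductive group $G$, or the group algebra of a finite group $G$.
As a graded $G$-module, $U_+$ is a symmetric algebra $S(\n)$. There is an anti-involution swapping $U_+$ and $U_-$.

Let $\OCat=\OCat(U)$ be the category of graded $U$-modules $M=\bigoplus M_d$, where the $M_d$ are finite dimensional
rational $G$-modules and $M_d=0$ for $d\ll0$. We set $\ch M=\sum\bq^d[M_d]$ and write $M\langle d\rangle$ for the shift with character
$\bq^d\ch M$. The anti-involution gives a duality $M\mapsto M^\vee$ preserving characters.
An irreducible $G$-module, to be called a {\it label} $\lambda$, gives a standard module $\Delta(\lambda)$
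generated in degree $0$ and a costandard module $\nabla(\lambda)=\Delta(\lambda)^\vee$.
The image $L(\lambda)$ of the canonical map $\Delta(\lambda)\rightarrow\nabla(\lambda)$ is simple, and all
simples are shifts of these. For any $d$, a module has a finite filtration whose factors
are simple or live in degrees $>d$. So multiplicities are defined, and they depend only on the character.

A set $I$ of labels is {\it closed} if for $\mu\in I$ all composition factors of $\Delta(\mu)$ have
labels in $I$. Let $\OCat_I$ be the corresponding Serre subcategory and $\OCat_{I,\geqslant d_0}$ its part living in degrees $\geqslant d_0$.
We use the following standard facts, cf. \cite{RW} and \cite[Section 2]{GGOR}.
Each simple in $\OCat_{I,\geqslant d_0}$ has a projective cover with a finite standard filtration and, dually,
an injective hull with a finite costandard filtration. Now let $I_0\subset I$ be closed with $\Lambda=I\setminus I_0$ finite.
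Let $\OCat[\Lambda;d_0,d_1]$ be the quotient of $\OCat_{I,\geqslant d_0}$ by the modules having no composition factor
$L(\lambda)\langle d\rangle$ with $\lambda\in\Lambda$ and $d\leqslant d_1$. This is a highest weight category with finitely many simples.
Its standard and costandard objects are the images of $\Delta(\lambda)\langle d\rangle$ and $\nabla(\lambda)\langle d\rangle$.

Each $U$ will come with a deformation over $\C[\hbar]$ in which $U_0U_+$ and $U_0U_-$ stay constant. Set $R=\C[[\hbar]]$.
Consider graded $U_R$-modules that are bounded below and rational over $G$. We call such a module {\it flat} if
its components are free of finite rank over $R$, and {\it torsion} if they have finite length. Let $\OCat_R$ be the
category of modules that are flat or torsion, and let $\OCat_{R,I}$ consist of those with $M/\hbar M\in\OCat_I$. Characters and
multiplicities make sense for torsion modules. There are flat modules $\Delta_R(\lambda),\nabla_R(\lambda)$.

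\subsection{Parameters and abaci}\label{SS_abaci}
Besides $n,s_1,\ldots,s_\ell\geqslant1$ and $\kappa\in\C$, we fix $f_1,\ldots,f_\ell\in\C$. The setting of \cite{L1} is
$f_1=\ldots=f_\ell=0$. For all $j\in\Z$ put
$$s_{j+\ell}=s_j,\qquad f_{j+\ell}=f_j-\kappa,\qquad c_j=f_j+s_j,\qquad\tau=\kappa/\ell.$$
The deformation replaces $f_j$ with $f_j-j\hbar$ and $\kappa$ with $\kappa+\ell\hbar$.

We call $f$ {\it antidominant} if $f_j-f_{j'}\notin\Z_{>0}$ for all integers $j<j'$, {\it dominant} if
$f_{j'}-f_j\notin\Z_{>0}$ for all $j<j'$, and {\it admissible} if it is one or the other. The choice
$f_1=\ldots=f_\ell=0$ is admissible for every $\kappa$. For $\kappa=0$ both conditions say that $f_i=f_j$ whenever $f_i-f_j\in\Z$.

A {\it place} is a pair $(j,a)$ with $j\in\Z$ and $a\in f_j+\Z$, taken modulo $(j,a)\sim(j+\ell,a-\kappa)$.
We call $a$ its {\it position} and $a-f_j$ its {\it height}. A label of $G^1=\prod_j\operatorname{GL}_{s_j}$ is a
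collection of integers $\lambda^{(j)}_1\geqslant\ldots\geqslant\lambda^{(j)}_{s_j}$, $1\leqslant j\leqslant\ell$. Its abacus has beads at the places
\begin{equation}\label{eq:beads}(j,\ c_j+\lambda^{(j)}_p-p+1),\qquad 1\leqslant p\leqslant s_j.\end{equation}
A label of $W=G(\ell,1,n)$ is an $\ell$-multipartition of $n$. Its abacus is given by (\ref{eq:beads}) with all $p\geqslant1$.

Let $\Lambda$ be the set of multipartitions of $n$ whose $j$th component has at most $s_j$ rows. These are labels for both groups.
A label of $G^1$ of total size $n$ is in $\Lambda$ if and only if all beads have positive height. A label of $W$ is in $\Lambda$
if and only if all empty places have positive height. For $\lambda\in\Lambda$ the two abaci agree in positive heights.

Let $\kappa=0$ and let $f$ be admissible. Then the height of a place depends only on its position. For a multiset
$\beta=\{a_1,\ldots,a_m\}$, let $\Lambda_\beta$ consist of the $\lambda\in\Lambda$ whose $m$ beads of positive height have positions $\beta$.
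We only consider $\beta$ with $\Lambda_\beta\neq\varnothing$. Then every label of $G^1$ with bead positions $\beta$ lies in $\Lambda_\beta$. Set
$$\epsilon_r=\#\{k\mid a_k\text{ has height}\leqslant r\},\qquad r\geqslant1.$$
Let $E_\beta$ be the graded space of dimension $\epsilon_r$ in degree $r\ell$, with a homogeneous basis $Y_1,Y_2,\ldots$.
Let $\Weyl_\beta$ be the Weyl algebra over $\C[\hbar]$ with generators $X_i,Y_i$, where $\deg X_i=-\deg Y_i$ and the only nonzero
commutators are $[X_i,Y_i]=\hbar$. At $\hbar=0$ it is $S(E_\beta\oplus E_\beta^*)$.

\subsection{Affine parabolic category $\OCat$}
Let $V=V_1\oplus\ldots\oplus V_\ell$ with $\dim V_j=s_j$, the subscripts being read modulo $\ell$. Let $\g=\gl(V)$.
The algebra $U^1$ is generated by $\g[t^{\pm1}]$ with commutation relations
$$[bt^r,b't^{r'}]=[b,b']t^{r+r'}+r\delta_{r,-r'}\bigl((\kappa-m)\tr(bb')+\tr b\,\tr b'\bigr).$$
If $\kappa\neq0,m$, dropping the term $\tr b\,\tr b'$ gives an isomorphic algebra, as one sees by rescaling
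$\operatorname{id}\cdot t^r$ for $r>0$.

For $b\in\Hom(V_j,V_i)$ with $1\leqslant i,j\leqslant\ell$, give $bt^r$ degree $i-j-r\ell$. Then $\g[t^{\pm1}]=\bigoplus_k\g_k$.
Setting $t=1$ gives an isomorphism $b\mapsto\bar b$ from $\g_k$ to $\bigoplus_{j\bmod\ell}\Hom(V_j,V_{j+k})$. The subalgebra
$\hat\p=\bigoplus_{k\leqslant0}\g_k$ equals $\p\oplus t\g[t]$, where $\p$ consists of the block upper triangular matrices.
Put $\hat\p^-=\bigoplus_{k\geqslant0}\g_k$.

Set $g_j=f_j+s_1+\ldots+s_j$ for $1\leqslant j\leqslant\ell$, and $g_{j+\ell}=g_j-\kappa+m$. Let $g$ also denote the character
$\sum_{j=1}^\ell g_j\tr_{V_j}$ of $\g_0$. Except in the matrix $\mathsf E(w)$ of Section \ref{S_center} and when speaking of $\g$-modules,
we let $b\in\g_0$ act as $b-g(b)$. It is this action that has to integrate to $G^1$ in $\OCat^1:=\OCat(U^1)$.
So $\Delta^1(\lambda)$ is the parabolic Verma module with highest weight $\lambda+g$. The positions (\ref{eq:beads})
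are the coordinates of $\lambda+g+(0,-1,\ldots,1-m)$. For $b\in\g_{-k}$ with $\bar b\in\Hom(V_j,V_{j-k})$ and for $b'\in\g_k$, the relation becomes
\begin{equation}\label{eq:cocycle}
bb'-b'b=[b,b']+(g_{j-k}-g_j)\tr(\bar b\bar b')+\tfrac{k}{\ell}\tr\bar b\,\tr\bar b'.
\end{equation}
From now on $[b,b']$ denotes the bracket of the loop algebra. The deformation adds $k\hbar\tr(\bar b\bar b')$ to the right hand side.

\subsection{Cherednik category $\OCat$}
The group $W$ is generated by transpositions $\sigma_{pq}$ and commuting elements $\zeta_p$ of order $\ell$.
We write $\zeta_p=\exp(2\pi\sqrt{-1}\,\jj_p/\ell)$ and regard $\ell$-periodic functions of the {\it colors} $\jj_1,\ldots,\jj_n$ as elements of $\C W$.
For instance, $[\jj_p=\jj_q]$ is the idempotent given by the indicator function of this condition modulo $\ell$.
The algebra $U^2=H$ is generated by $\C W$, commuting elements $x_p$ of degree $-1$, and commuting elements $y_p$ of degree $1$.
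The group $\mathfrak S_n$ permutes the subscripts, $y_p$ raises $\jj_p$ by one, $x_p$ lowers it by one, and both preserve the other colors. Finally,
\begin{equation}\label{eq:H}
\begin{split}
[x_p,y_p]&=c_{\jj_p}-c_{\jj_p+1}+\sum_{q\neq p}\sigma_{pq}[\jj_p=\jj_q],\\
[x_p,y_q]&=-\sigma_{pq}[\jj_p=\jj_q+1]\qquad(p\neq q).
\end{split}
\end{equation}
This is the rational Cherednik algebra of $W$, with the parameter $t$ of \cite{EG} equal to $\tau$. Up to rescaling, one gets all
parameters that are nonzero on transpositions. The deformation adds $\hbar$ to $[x_p,y_p]$.
Here $\n$ is the span $\h$ of the $y_p$. Set $\OCat^2=\OCat(H)$.

Let $V_\lambda$ and $S_\lambda$ be the irreducible modules over $G^1$ and $W$ with label $\lambda$, where the $j$th component of $\lambda$ has color $j$.
By Schur-Weyl duality, $\Hom_{G^1}(V^{\otimes n},V_\lambda)$ is $S_\lambda$ for $\lambda\in\Lambda$ and is zero otherwise.

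For $\kappa=0$ we also consider $U^3=H\otimes S(E_\beta\oplus E^*_\beta)$, deformed by means of $\Weyl_\beta$. Here $G=W$ and
$\n=\h\oplus E_\beta$, and the closed sets are the same as for $H$. Set $\OCat^3=\OCat(U^3)$.

In all three cases there is a natural endomorphism $C$ of the modules in $\OCat$ that acts on $\Delta(\lambda)\langle d\rangle$ by a scalar
$\cas(\lambda)-\tau d$. Differences of the values of $\cas$ are computed by the rule
\begin{equation}\label{eq:cas}
\text{moving a bead from $(j,a)$ to $(j,a+1)$ adds $a+\tfrac12+\tau j$.}
\end{equation}
They do not change under the deformation. For $U^1$ we take half of the Casimir operator. On a highest weight vector it is half the sum of the squares of the positions,
plus $\kappa$ times the eigenvalue of the derivation $t\partial_t=\ell^{-1}(\sum_jj\operatorname{id}_{V_j}-\deg)$. For $H$ we subtract $\tau\deg$ from the Euler element
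$$\sum_p(y_px_p+c_{\jj_p}+\tau\jj_p)+\sum_{q<p}\sigma_{pq}[\jj_p=\jj_q].$$
For $U^3$ we also add $\sum_i\deg(Y_i)Y_iX_i$. We normalize $C$ so that the functions $\cas$ agree on $\Lambda$.

\subsection{Main result}\label{SS_main}
Let $f$ be admissible. Proposition \ref{Prop:compare} will show the following. If $f$ is antidominant, then $\Lambda$ is closed for $U^1$ and its complement
is closed for $H$. If $f$ is dominant, the same holds with the two algebras interchanged. So the categories $\OCat^i[\Lambda;d_0,d_1]$, $i=1,2$, are defined.

Let $\kappa\neq0$. Choose representatives for $\C/\tau\Z$ and a large interval $[d_0,d_1]$. Let $\OCat^i(n)$ be the summand of $\OCat^i[\Lambda;d_0,d_1]$
where the generalized eigenvalues of $C$ are among the representatives. Its simples are indexed by $\Lambda$. Since the grading is inner, $\OCat^i(n)$ is just the subquotient
of the ungraded category $\OCat$ attached to $\Lambda$. For $\kappa=-e$, $f_1=\ldots=f_\ell=0$ and $s_j\geqslant n$, these are the two categories compared in
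\cite{L1,RSVV}, up to the conventions for labeling $W$-modules.

For $\kappa=0$ each $\Lambda_\beta$ is closed for all three algebras. We write $\OCat^i_\beta$ for the corresponding Serre subcategories.

The functor of coinvariants $\Coinv:\OCat^1\rightarrow\OCat^2$ is defined in Section \ref{SS_nondeg}.

\begin{Thm}\label{Thm:main}
Let $\kappa\in\C$ and $n,s_1,\ldots,s_\ell\geqslant1$ be arbitrary, and let $f$ be admissible.
\begin{enumerate}
\item If $\kappa=0$, then for every $\beta$ there is an equivalence $\Psi:\OCat^1_\beta\xrightarrow{\sim}\OCat^3_\beta$. It commutes with shifts
and preserves standard, costandard and simple objects together with their labels. Moreover, there is a natural isomorphism of graded $H$-modules
$$\Coinv(M)\cong\Psi(M)/E_\beta\Psi(M).$$
\item If $\kappa\neq0$, then $\Coinv$ induces an equivalence of highest weight categories $\OCat^1(n)\xrightarrow{\sim}\OCat^2(n)$ preserving the labels.
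\end{enumerate}
\end{Thm}

Our construction of $\Psi$ involves choices, and we do not claim that it is canonical.

\begin{Rem}
Admissibility excludes no block in (1). Take any critical highest weight for the parabolic $\p$, integral or not. Choose $f_j$
congruent modulo $\Z$ to its $\rho$-shifted coordinates in the $j$th Levi block. Make congruent $f_j$ equal, and make them so small that all heights exceed $1$.
The weight then lies in $\Lambda_\beta$ for some $n$ and $\beta$. Conversely, given any $c_1,\ldots,c_\ell$, choose $s_j\geqslant n$ so that congruent
numbers $c_j-s_j$ are equal. Then the sets $\Lambda_\beta$ exhaust the labels of $W$.
\end{Rem}

\begin{Cor}\label{Cor:main}
Let $\kappa=0$ and $\lambda,\mu\in\Lambda_\beta$. The functor $\Coinv$ restricts to an equivalence onto $\OCat^2_\beta$ from
the full subcategory of those $M\in\OCat^1_\beta$ for which $E_\beta\oplus E_\beta^*$ kills $\Psi(M)$. In particular, $\Coinv L^1(\lambda)=L^2(\lambda)$. Further,
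$$\sum_d[\Delta^1(\mu):L^1(\lambda)\langle d\rangle]\bq^d=\prod_{r\geqslant1}(1-\bq^{r\ell})^{-\epsilon_r}\sum_d[\Delta^2(\mu):L^2(\lambda)\langle d\rangle]\bq^d.$$
\end{Cor}
This follows from the theorem, because $\Delta^3(\mu)=\Delta^2(\mu)\otimes S(E_\beta)$ and $L^3(\lambda)=L^2(\lambda)$.

\section{Sum formulas}\label{S_sum}
\subsection{General formula}
Let $U$ be one of our three algebras. Let $\psi^r$ be the Adams operations on graded characters, so that $\psi^r(\bq)=\bq^r$.
Define integers $N^d_{\lambda\mu}$ by
$$\sum_{r\geqslant1}\psi^r(\ch\n)\cdot[\mu]=\sum_{\lambda,\,d>0}N^d_{\lambda\mu}\bq^d[\lambda].$$
Let $J_{\lambda\mu}\in\bq\Z[[\bq]]$ be the sum of $N^d_{\lambda\mu}\bq^d$ over those $d$ for which $\cas(\lambda)-\cas(\mu)=\tau d$.

\begin{Lem}\label{Lem:sum}
The canonical map $\Delta_R(\mu)\rightarrow\nabla_R(\mu)$ is injective. Its cokernel $Q(\mu)$ is torsion, and
$\ch Q(\mu)=\sum_\lambda J_{\lambda\mu}\ch\Delta(\lambda)$.
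\end{Lem}
\begin{proof}
We work first over $\C[\hbar]$. The map is given by the contravariant form on $S(\n)\otimes\mu$. Each factor $\hbar$ comes from
a commutator, which uses up a generator of $U_+$ and one of $U_-$. So the pairing between $S^i(\n)\otimes\mu$ and $S^{i'}(\n)\otimes\mu$ has
degree at most $\min(i,i')$ in $\hbar$. For $i=i'$ the coefficient of $\hbar^i$ is induced by the coefficient of $\hbar$ in the defining
relations, hence is non-degenerate. Therefore, on each $G$-multiplicity space in each degree, the determinant is nonzero and its degree in $\hbar$
is the sum of the numbers $i$ over a basis. It follows that the map is injective and that its cokernel has character
$$\sum_ii\,\ch S^i(\n)\cdot[\mu]=\ch S(\n)\sum_{r\geqslant 1}\psi^r(\ch\n)\cdot[\mu]=\sum_{\lambda,d}N^d_{\lambda\mu}\bq^d\ch\Delta(\lambda).$$
The cokernel is the direct sum of its parts supported at the points $\hbar=h\in\C$, and the part at $0$ is $Q(\mu)$. The part at $h$
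is filtered by subquotients of the costandard module specialized at $h$. Considering the eigenvalue of $C$, we see that its character is a combination of the
$\bq^d\ch\Delta(\lambda)$ with $d>0$ and $\cas(\lambda)-\cas(\mu)=(\tau+h)d$. A pair $(\lambda,d)$ satisfies this for exactly one $h$, and the lemma follows.
\end{proof}

\subsection{Comparing the two sides}
We say that $\lambda$ is obtained from $\mu$ by an {\it exchange} if there are integers $j<j'$ and positions $a,a'$ with $a-a'\in\Z_{>0}$ such that the following holds.
The four places $(j,a),(j',a'),(j,a'),(j',a)$ are distinct, $\mu$ occupies exactly the first two, $\lambda$ occupies exactly the last two, and the abaci agree elsewhere.
Write $J^i_{\lambda\mu}$ for the series attached to $U^i$.

\begin{Prop}\label{Prop:compare}
Let $f$ be admissible.
\begin{enumerate}
\item If $\lambda\neq\mu$ and $J^i_{\lambda\mu}\neq0$, then $\lambda$ is obtained from $\mu$ by an exchange.
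\item The sets claimed to be closed in Section \ref{SS_main} are stable under exchanges and are closed.
\item If $\kappa\neq0$, then $J^1_{\lambda\mu}=J^2_{\lambda\mu}$ for $\lambda,\mu\in\Lambda$. If $\kappa=0$, then $J^1_{\lambda\mu}=J^3_{\lambda\mu}$ for $\lambda,\mu\in\Lambda_\beta$.
\end{enumerate}
\end{Prop}
\begin{proof}
{\it Step 1}. Let $p^{(j)}_r$ be the $r$th power sum in the variables of color $j$. For $U^1$ we have
$$\sum_r\psi^r(\ch\n)=\sum_{r,k\geqslant1}\ \sum_{j\bmod\ell}\bq^{rk}p_r^{(j+k)}p_{-r}^{(j)}.$$
For $H$, identify $[S_\lambda]$ with the product $\mathbf s_\lambda$ of Schur functions. We claim that the same formula holds, with $p^{(j)}_{-r}$ now meaning $r\,\partial/\partial p^{(j)}_r$.
By the Frobenius formula, the trace of $w\in W$ on $S_\lambda$ is the Hall pairing of $\mathbf s_\lambda$ with $\prod\bigl(\sum_j\gamma^jp^{(j)}_r\bigr)$. The product is over the
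cycles of $w$, with $r$ the length of the cycle and $\gamma$ the product of its roots of unity. Such a cycle contributes $r\gamma^k$ to the trace of $w^{rk}$ on $\h$, and nothing
to the traces of other powers. The adjoint of $\sum_jp_r^{(j+k)}p^{(j)}_{-r}$ is a derivation that multiplies $\sum_j\gamma^jp_r^{(j)}$ by $r\gamma^k$. This proves the claim.

So in both cases, by the Murnaghan-Nakayama rule, $N^d_{\lambda\mu}$ counts the ways to get $\lambda$ from $\mu$ by two moves of beads to empty places,
$$(j,a)\rightarrow(j,a-r),\quad\text{then}\quad(j+k,a')\rightarrow(j+k,a'+r),\qquad rk=d.$$
Each way is counted with the sign given by the parity of the number of beads jumped over.

{\it Step 2}. Either the second move undoes the first and $\lambda=\mu$, or the four places are distinct. By (\ref{eq:cas}), we have
$\cas(\lambda)-\cas(\mu)-\tau d=r(a'-a+r)$. This proves (1) for $i=1,2$. Passing from $H$ to $U^3$ only adds
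$\sum_k\psi^k(\ch E_\beta)=\sum_{r,k\geqslant1}\epsilon_r\bq^{rk\ell}$ to each $J_{\mu\mu}$, so (1) holds for $i=3$ too.

If $\lambda\neq\mu$ both lie in $\Lambda$, then all four places have positive height, and the counts for $U^1$ and $H$ agree.
The diagonal terms contribute to $J$ only for $\kappa=0$. They count the pairs consisting of a move down by $r$ and a positive multiple $k$ of $\ell$.
The moves that end at height $\leqslant0$ are all allowed for $U^1$ and all forbidden for $H$, and there are $\epsilon_r$ of them. This proves (3).

{\it Step 3}. A composition factor of the radical of $\Delta(\mu)$ occurs in $Q(\mu)$. Hence it occurs in some $\Delta(\lambda)\langle d\rangle$ with
$d>0$ and $J_{\lambda\mu}\neq0$. By induction on the degree, a set stable under exchanges is closed.

Consider an exchange from $\mu$ to $\lambda$. Note that $f_j-f_{j'}\in\Z$. If $f$ is antidominant, then $(j',a')$ has the smallest height among the four places.
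It is a bead of $\mu$ and an empty place of $\lambda$. So for $U^1$, $\mu\in\Lambda$ implies $\lambda\in\Lambda$, while for $H$, $\lambda\in\Lambda$ implies $\mu\in\Lambda$.
If $f$ is dominant, then $(j,a')$ has the smallest height. It is empty in $\mu$ and a bead of $\lambda$, so the implications are reversed. For $\kappa=0$ both cases apply, and an exchange
preserves the multiset of positions. This proves (2).
\end{proof}

\subsection{Category equivalence}
Let $U,U'$ be two of our algebras. Let $I_0\subset I$ and $I_0'\subset I'$ be closed sets of labels, and identify both $I\setminus I_0$ and $I'\setminus I'_0$ with one finite set, denoted by $\Lambda$ in this subsection.
For a torsion module $M$ over either algebra put
$$[M]=\sum_{\lambda\in\Lambda,\,d}[M:L(\lambda)\langle d\rangle]\,\bq^d\lambda.$$
Inequalities between such classes are coefficientwise.

Let $\Phi:\OCat_{R,I}\rightarrow\OCat'_R$ be a left exact $R$-linear functor that commutes with shifts and preserves torsion modules. Assume the following.
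\begin{itemize}
\item[(i)] If a morphism is bijective in degrees $\leqslant d$, then so is its image under $\Phi$.
\item[(ii)] $\Phi$ is exact on costandardly filtered objects of $\OCat_I$ and kills $\nabla(\lambda)$ for $\lambda\in I_0$. For $\lambda\in\Lambda$ it sends
$\nabla_R(\lambda)\twoheadrightarrow\nabla(\lambda)$ to $\nabla'_R(\lambda)\twoheadrightarrow\nabla'(\lambda)$.
\end{itemize}
For $\mu\in\Lambda$, the submodule $\Phi\Delta_R(\mu)\subset\nabla'_R(\mu)$ then contains the component of degree $0$, so it contains $\Delta'_R(\mu)$.
This gives a map $\eta_\mu:\Delta'(\mu)\rightarrow\Phi\Delta(\mu)$.

\begin{Thm}\label{Thm:equi}
Assume (i), (ii) and, for all $\mu\in\Lambda$,
\begin{itemize}
\item[(iii)] $[\ker\eta_\mu]=0$,
\item[(iv)] $[Q(\mu)]=\sum_{\lambda\in\Lambda}J_{\lambda\mu}[\Delta(\lambda)]$ and $[Q'(\mu)]=\sum_{\lambda\in\Lambda}J_{\lambda\mu}[\Delta'(\lambda)]$, with the same $J_{\lambda\mu}\in\bq\Z[[\bq]]$.
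\end{itemize}
Then $\Phi$ induces equivalences $\OCat[\Lambda;d_0,d_1]\xrightarrow{\sim}\OCat'[\Lambda;d_0,d_1]$ preserving the labeled standard, costandard and simple objects.
If $I_0=I'_0=\varnothing$, then $\Phi:\OCat_\Lambda\rightarrow\OCat'_\Lambda$ is an equivalence with the same properties.
\end{Thm}
\begin{proof}
Since $\Phi L(\lambda)\subset\Phi\nabla(\lambda)$, the functor kills the simples with labels in $I_0$ and maps $\OCat_I$ to $\OCat'_{I'}$.
Write $M^\hbar$ for the kernel of $\hbar$ on $M$. Fix $\mu\in\Lambda$ and omit it from the notation. Note that $Q^\hbar\cong\ker(\Delta\rightarrow L)$ and $Q/\hbar Q=\nabla/L$.

{\it Step 1}. We have a map $Q'\rightarrow\Phi Q$ with kernel $T=\Phi\Delta_R/\Delta'_R$. By left exactness, $\Phi\Delta_R/\hbar\Phi\Delta_R$ embeds into $\Phi\Delta$,
so $T^\hbar\cong\ker\eta_\mu$. The kernels of the powers of $\hbar$ filter $T$, and the factors embed into $T^\hbar$. Hence $[T]=0$ by (iii).

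{\it Step 2}. We prove by induction on $k\geqslant0$ that $[\Phi L(\lambda)]\equiv\lambda$ and $[\Delta(\lambda)]\equiv[\Delta'(\lambda)]$ modulo $\bq^k$ for all $\lambda\in\Lambda$.
There is nothing to prove for $k=0$. Assume the claim for $k$, and read all classes in this step modulo $\bq^{k+1}$.
By left exactness and (i), any torsion $M\in\OCat_{R,I}$ living in positive degrees satisfies $[\Phi M]\leqslant[M]$. By (iv), $[Q]=[Q']$. Step 1 now gives
$$[Q']\leqslant[\Phi Q]\leqslant[Q]=[Q'].$$
So the kernel and the cokernel of $Q'\rightarrow\Phi Q$ have class zero. Also, $[\Phi M]=[M]$ for every submodule or quotient $M$ of $Q$.

Taking $M=Q^\hbar$ we get $[Q^\hbar]=[(\Phi Q)^\hbar]=[(Q')^\hbar]$, that is, $[\Delta]=[\Delta']$. Next take $M=\nabla/L$. By counting classes, the cokernel of $\Phi Q\rightarrow\Phi M$ has class zero.
Hence so does the cokernel of $\nabla'_R\rightarrow Q'\rightarrow\Phi Q\rightarrow\Phi M$. This map factors through $\Phi\nabla=\nabla'$. Therefore
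$[\Phi L]=[\nabla']-[\nabla/L]=\mu$, and the induction is complete.

{\it Step 3}. Now $[\Phi M]\leqslant[M]$ for all $M\in\OCat_I$. By (ii) and Step 2, equality holds for costandardly filtered modules, and hence for their submodules. For any $d$, an arbitrary $M$ maps to a finite sum of
injective hulls by a map that is injective in degrees $\leqslant d$. Using (i) we get $[\Phi M]=[M]$ for all $M$.

It follows that $\Phi$ induces an exact functor
$\OCat[\Lambda;d_0,d_1]\rightarrow\OCat'[\Lambda;d_0,d_1]$ that preserves simple and costandard objects. In particular, it is faithful. It preserves standard objects by (iii) and the equality $[\Delta]=[\Delta']$.
In a highest weight category, the only nonzero Ext groups from standards to costandards are the one-dimensional spaces $\Hom(\Delta,\nabla)$ with equal labels. So the functor is bijective on all these groups.
Each of the two families generates the bounded derived category, so the functor is fully faithful there. Its image contains all simples, so it is an equivalence.

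{\it Step 4}. Let $I_0=I_0'=\varnothing$. Taking Hom from the projective covers of the simples identifies $\OCat_{\Lambda,\geqslant d_0}$ with the category of contravariant linear functors from
these projectives to finite dimensional vector spaces. Keeping only the covers of the $L(\lambda)\langle d\rangle$ with $d\leqslant d_1$ gives $\OCat[\Lambda;d_0,d_1]$.
So $\OCat_{\Lambda,\geqslant d_0}$ is the inverse limit of the latter categories, and $\Phi$ is an equivalence on it. It remains to take the union over $d_0$.
\end{proof}

\section{Functor of coinvariants}\label{S_coinv}
\subsection{Dunkl operators}
Let $b\in\g_k$ act on $V[z^{\pm1}]$ as $\bar bz^{-k}$, and put $\deg z=-1$. Then $\VV=V[z]$ is a graded $\hat\p$-module. We give $V_iz^k$ the color $i+k$.
The action of $\hat\p$ preserves colors, so it commutes with the resulting action of $\C[z_1,\ldots,z_n]\rtimes W$ on $\VV^{\otimes n}$.
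A subscript $p$ or $q$ indicates the tensor factor in which an operator acts.

For $k\in\Z$, write $e_k\otimes e^k\in\g_k\otimes\g_{-k}$ for the canonical element of the trace pairing, with the sum over a basis suppressed. The pairing is invariant, so
\begin{equation}\label{eq:inv}
[b,e_k]\otimes e^k+e_{k+l}\otimes[b,e^{k+l}]=0,\qquad b\in\g_l.
\end{equation}
Put $\Omega^k_{pq}=(e_k)_p(e^k)_q=\Omega^{-k}_{qp}$. For $\gamma^\ell=1$ let $\sigma_{pq}^\gamma=\sigma_{pq}\gamma^{\jj_p-\jj_q}\in W$. Let $\bar\sigma^\gamma_{pq}$ be the $\C[z_1,\ldots,z_n]$-linear
operator that agrees with $\sigma^\gamma_{pq}$ on $V^{\otimes n}$. Define
$$\rho_{pq}=\frac1\ell\sum_\gamma\frac{1}{z_p-\gamma z_q}\,\sigma^\gamma_{pq},\qquad r_{pq}=\frac1\ell\sum_\gamma\frac{1}{z_p-\gamma z_q}\,\bar\sigma^\gamma_{pq}.$$
The two expansions of the rational function $r_{pq}$ are
\begin{equation}\label{eq:r}
z_p^{-1}\sum_{k\geqslant0}\Omega^k_{pq}\qquad\text{and}\qquad-z_p^{-1}\sum_{k>0}\Omega^{-k}_{pq}.
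\end{equation}
Let $\mathsf c$ act on $V_iz^k$ by $c_i-c_{i+k}$, and set
$$D_p=z_p^{-1}\mathsf c_p+\sum_{q\neq p}(r_{pq}-\rho_{pq}).$$
We have $c_i-c_{i+k}=\tau k+\chi(i)-\chi(i+k)$ for the periodic function $\chi(j)=c_j+\tau j$. So the $D_p$ are the Dunkl operators on the standard module
$\C[z_1,\ldots,z_n]\otimes V^{\otimes n}$ induced from the $W$-module $V^{\otimes n}$. In particular, they preserve $\VV^{\otimes n}$ and commute, \cite{DO,EG}. Directly from the definition,
\begin{equation}\label{eq:Dz}
\begin{split}
[D_p,z_p]&=c_{\jj_p}-c_{\jj_p+1}+\sum_{q\neq p}\sigma_{pq}[\jj_p=\jj_q],\\
[D_q,z_p]&=-\sigma_{pq}[\jj_q=\jj_p+1]\qquad(p\neq q).
\end{split}
\end{equation}

\subsection{Action on invariants}
For $M\in\OCat^1_R$, let $\XX(M)$ be the span of the homogeneous linear maps $\phi:\VV^{\otimes n}\rightarrow M$, extended $R$-linearly. Each of them vanishes on all monomials of large enough degree in the $z_p$.
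Let $\Inv(M)\subset\XX(M)$ consist of the $\hat\p$-equivariant maps. Let $\sigma_{pq}$ and $\zeta_p$ act on $\XX(M)$ by precomposition, and put
$$x_p\phi=\phi\circ z_p,\qquad y_p\phi=\phi\circ D_p+T_p\phi,\qquad T_p\phi=\sum_{k>0}e_k\circ\phi\circ e^k_pz_p^{-1}.$$

\begin{Prop}\label{Prop:action}
These formulas make $\Inv(M)$ a graded $H_R$-module. The functor $\Inv$ is left exact and satisfies (i).
It is exact on costandardly filtered modules and kills $\nabla^1(\lambda)$ for $\lambda\notin\Lambda$. For $\lambda\in\Lambda$ it sends
$\nabla^1_R(\lambda)\twoheadrightarrow\nabla^1(\lambda)$ to $\nabla^2_R(\lambda)\twoheadrightarrow\nabla^2(\lambda)$.
\end{Prop}
\begin{proof}
{\it Step 1}. We check that $y_p$ preserves $\Inv(M)$. Let $\phi\in\Inv(M)$, and let $b\in\g_{-l}$ with $l\geqslant0$ and $\bar b\in\Hom(V_j,V_{j-l})$. Then
$$b\circ T_p\phi-T_p\phi\circ b=\sum_{k>0}\bigl((be_k-e_kb)\,\phi\,e_p^k+e_k\,\phi\,[b,e^k]_p\bigr)z_p^{-1}.$$
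By (\ref{eq:inv}), the second terms cancel the first terms with $k>l$. For $k\leqslant l$ the element $[b,e_k]$ lies in $\hat\p$. Moving it past $\phi$ turns it into $\sum_q[b,e_k]_q$.

A factor $q\neq p$ contributes $z_p^{-1}\sum_{k=1}^l[b_q,\Omega_{pq}^{-k}]$. This is $-[b,r_{pq}]$, by (\ref{eq:inv}) and the second expansion in (\ref{eq:r}).
The factor $q=p$ contributes $z_p^{l-1}$ times
$$\sum_{k=1}^l[\bar b,\bar e_k]\bar e^k=(s_{j-1}+\ldots+s_{j-l})\bar b-\tfrac l\ell\tr(\bar b)\operatorname{id}_V.$$
The scalar terms in (\ref{eq:cocycle}) contribute $z_p^{l-1}$ times $(g_{j-l}-g_j)\bar b+\frac l\ell\tr(\bar b)\operatorname{id}_V$. The last two contributions add up to
$(c_{j-l}-c_j)b_pz_p^{-1}=-[b,z_p^{-1}\mathsf c_p]$. Since $b$ commutes with $\rho_{pq}$, the total is $-\phi\circ[b,D_p]$. So $y_p\phi$ is equivariant.

{\it Step 2}. The operators $T_p$ commute with the $x_q$, so (\ref{eq:H}) follows from (\ref{eq:Dz}). The relations with $W$ are clear. It remains to check that
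$[y_p,y_q]=0$. Put $v^k=e^kz^{-1}$. Since the $D_p$ commute,
$$[y_p,y_q]\phi=\sum_{k>0}e_k\,\phi\,\bigl([v^k_q,D_p]-[v^k_p,D_q]\bigr)+\sum_{k,i>0}[e_k,e_i]\,\phi\,v^k_pv^i_q.$$
Both $[v_q^k,\rho_{pq}]$ and $[v_p^k,\rho_{qp}]$ equal $\frac1\ell\sum_\gamma(z_p-\gamma z_q)^{-1}(v^k_q-\gamma v^k_p)\sigma^\gamma_{pq}$, so these terms cancel.
Expanding in powers of $z_q/z_p$ and using (\ref{eq:inv}), we find
\begin{align*}
[v_q^k,r_{pq}]-[v^k_p,r_{qp}]&=z_p^{-1}z_q^{-1}\Bigl(\sum_{i\geqslant0}[e^k_q,\Omega^i_{pq}]+\sum_{i>0}[e^k_p,\Omega^i_{pq}]\Bigr)\\
&=z_p^{-1}z_q^{-1}\sum_{0<i<k}[e^k,e_i]_p\,e^i_q.
\end{align*}
Finally, (\ref{eq:inv}) gives $e_k\otimes[e^k,e_i]=[e_i,e_{k-i}]\otimes e^{k-i}$. So the two sums in $[y_p,y_q]\phi$ cancel.

{\it Step 3}. Left exactness and (i) are clear. As a $\hat\p$-module, $\nabla^1(\lambda)$ is coinduced from $V_\lambda$, and $\nabla^1_R(\lambda)=R\otimes\nabla^1(\lambda)$.
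Coinduced modules are injective among graded $\hat\p$-modules that are rational over $G^1$, which gives the exactness. Further,
$\Inv\nabla^1(\lambda)$ is the span of the homogeneous $G^1$-maps $\VV^{\otimes n}\rightarrow V_\lambda$. This is zero for $\lambda\notin\Lambda$. For $\lambda\in\Lambda$ it is the cofree
$\C[x_1,\ldots,x_n]$-module on $S_\lambda$, so the natural map to $\nabla^2(\lambda)$ is an isomorphism. The same holds over $R$.
\end{proof}

\subsection{From invariants to coinvariants}\label{SS_nondeg}
Here $\hbar=0$. The identification $\VV=V[z^{\pm1}]/z^{-1}V[z^{-1}]$ makes $\VV$ a $\hat\p^-$-module. Let $\check z$ be the operator on $\VV$ induced by $z^{-1}$, so that
$b\in\g_k$, $k\geqslant 0$, acts as $\bar b\check z^k$. Then $\hat\p^-$ acts on $\XX(M)=(\VV^*)^{\otimes n}\otimes M$, where $\VV^*$ is the graded dual. The functor of coinvariants is
$$\Coinv(M)=\XX(M)/\hat\p^-\XX(M).$$
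The monomial basis of $\VV$ puts $\XX(M)$ and $\XX(M^\vee)$ in duality, and the action of $\hat\p^-$ on the first is adjoint to that of $\hat\p$ on the second. Hence
\begin{equation}\label{eq:dual}\Coinv(M)=\Inv(M^\vee)^\vee.\end{equation}
This makes $\Coinv(M)$ an $H$-module, via the anti-involution that fixes $\sigma_{pq},\zeta_p$ and swaps $x_p,y_p$. The element $y_p$ acts on it by $\yy_p:\phi\mapsto\phi\circ\check z_p$.
Let $\theta:\XX(M)\rightarrow\Coinv(M)$ be the projection. Its restriction to $\Inv(M)$ is $W$-equivariant, but in general not $H$-linear.

\begin{Lem}\label{Lem:theta}
For $\phi\in\Inv(M)$ we have $\theta(y_p\phi)=\yy_p\,\theta\bigl((x_py_p+s_{\jj_p+1})\phi\bigr)$.
\end{Lem}
\begin{proof}
We have $1=z\check z+\pi$ on $\VV$, where $\pi$ takes the constant term. So $y_p\phi=\yy_px_py_p\phi+(y_p\phi)\circ\pi_p$. Modulo $\hat\p^-\XX(M)$,
$$(y_p\phi)\circ\pi_p\equiv\phi\circ D_p\pi_p+\sum_{k>0}\sum_q\phi\circ\bar e^k_pz_p^{k-1}\pi_p\,(\bar e_k)_q\check z_q^k.$$
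On $V_iz^k$ we have $\bar e^k\bar e_k=s_{i+k}$, so the terms with $q=p$ give $\yy_p(s_{\jj_p+1}\phi)$. We claim that everything else cancels. First, $\mathsf c_p\pi_p=0$.
Next, expand $(r_{pq}-\rho_{pq})\pi_p$ in powers of $z_p/z_q$. This operator has polynomial values, so we may discard all negative powers of $z_q$. The values of
$\rho_{pq}\pi_p$ involve only such powers. By (\ref{eq:r}), what remains is $-\sum_{k>0}\bar e^k_p(\bar e_k)_qz_p^{k-1}\check z_q^k\pi_p$, as required.
\end{proof}

Let $\mu\in\Lambda$. The component of degree $0$ of $\Inv\Delta^1(\mu)$ is $S_\mu$, which gives an $H$-linear map $\eta_\mu:\Delta^2(\mu)\rightarrow\Inv\Delta^1(\mu)$.
Since $\Delta^1(\mu)$ is free over $U^1_+$, we have $\Coinv\Delta^1(\mu)=\C[\yy_1,\ldots,\yy_n]\otimes S_\mu=\Delta^2(\mu)$. So $\Theta=\theta\circ\eta_\mu$ is a $W$-equivariant operator of degree $0$ on $\Delta^2(\mu)$.
It is the identity on $S_\mu$.

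\begin{Prop}\label{Prop:nondeg}
If $f$ is dominant, then $\Theta$ is invertible. For any admissible $f$, the kernel of $\eta_\mu$ has no composition factor with label in $\Lambda$.
\end{Prop}
\begin{proof}
{\it Step 1}. The Dunkl-Opdam elements $\uu_p=y_px_p+\sum_{q<p}\sigma_{pq}[\jj_p=\jj_q]$, together with the $\zeta_p$, generate a commutative subalgebra $\mathcal T$, \cite{DO}.
The transposition $\sigma=\sigma_{p,p+1}$ satisfies $\uu_{p+1}\sigma=\sigma\uu_p+[\jj_p=\jj_{p+1}]$ and commutes with $\uu_q$ for $q\neq p,p+1$. So for $w\in\mathfrak S_n$ and $u\in\mathcal T$,
\begin{equation}\label{eq:triang}
uw\in w\,u^w+\sum_{w'\text{ shorter than }w}w'\mathcal T,
\end{equation}
where $u^w$ is obtained from $u$ by permuting the subscripts. Let $\varsigma$ be the cycle $p\mapsto p+1$ and $\Sigma=\varsigma y_n=y_1\varsigma$. From (\ref{eq:H}) we get
$x_ny_n=\uu_n+c_{\jj_n}-c_{\jj_n+1}$, and $y_n\uu_p=(\uu_p+\sigma_{pn}[\jj_p=\jj_n])y_n$ for $p<n$. Hence
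\begin{equation}\label{eq:Sigma}
\begin{aligned}
\uu_1\Sigma&=\Sigma(\uu_n+c_{\jj_n}-c_{\jj_n+1}),&\jj_1\Sigma&=\Sigma(\jj_n+1),\\
\uu_{p+1}\Sigma&=\Sigma\uu_p,&\jj_{p+1}\Sigma&=\Sigma\jj_p.
\end{aligned}
\end{equation}
Lemma \ref{Lem:theta} gives
\begin{equation}\label{eq:ThetaSigma}\Theta\Sigma=\Sigma\Theta\,(\uu_n+c_{\jj_n}-f_{\jj_n+1}).\end{equation}

{\it Step 2}. We have $\Delta^2(\mu)_{d+1}=\C\mathfrak S_n\Sigma\Delta^2(\mu)_d$. Suppose that $\Theta$ commutes with $\mathcal T$ in degree $d$. Then it does so on $\Sigma\Delta^2(\mu)_d$ by
(\ref{eq:Sigma}) and (\ref{eq:ThetaSigma}), and hence in degree $d+1$ by (\ref{eq:triang}). So $\Theta$ commutes with $\mathcal T$.

We claim that each joint eigenvalue of $\mathcal T$ and $\Theta$ has the following form. There are integers $j_p\leqslant j'_p$ and numbers $a_p\in f_{j_p}+\Z_{>0}$ such that
\begin{equation}\label{eq:eigen}
\jj_p=j'_p,\qquad\uu_p=a_p-c_{j_p'},\qquad\Theta=\prod_{p=1}^n\ \prod_{j_p<j\leqslant j'_p}(a_p-f_j).
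\end{equation}
In degree $0$ the $\uu_p$ are the Jucys-Murphy elements. Their eigenvalues are the contents of the boxes of $\mu$, and a box of color $j$ has content $>-s_j$. So the claim holds there with $j'_p=j_p$.
Applying $\Sigma$ raises $j_n'$ by one, keeps all $a_p$, supplies the new factor in $\Theta$, and permutes the subscripts. By (\ref{eq:triang}), applying $\mathfrak S_n$ only permutes the subscripts.
The claim follows by induction on the degree.

{\it Step 3}. Suppose that the eigenvalue of $\Theta$ in (\ref{eq:eigen}) is zero. Then $a_p=f_j$ for some $p$ and some $j$ with $j_p<j\leqslant j_p'$. So $f_j-f_{j_p}\in\Z_{>0}$, and $f$ is not dominant.
This proves the first claim.

Now suppose that $\ker\eta_\mu$ has a composition factor with label in $\Lambda$. The lowest component of this factor gives an eigenvector of $\mathcal T$ in
$\ker\eta_\mu\subset\ker\Theta$ with $\uu_p+s_{\jj_p}\in\Z_{>0}$ for all $p$. This means that $a_p-f_{j'_p}\in\Z_{>0}$. So $f_j-f_{j'_p}\in\Z_{>0}$ for $p,j$ as above, and $f$ is not antidominant either.
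\end{proof}

\section{Center at the critical level}\label{S_center}
In this section $\kappa=0$, so the deformed value of $\kappa$ is $\ell\hbar$.

\subsection{Sugawara operators}\label{SS_sugawara}
Let $\mathsf E(w)$ be the matrix with entries $\sum_r(\mathsf E_{ij}t^r)w^{-r-1}$, where the $\mathsf E_{ij}\in\g$ are the matrix units. Put $\vartheta=w\partial_w$.
Using the normally ordered column determinant, define
$$\mathcal P=w^m:\!\cdet(\partial_w+\mathsf E(w))\!:\ =\sum_{r\in\Z}w^rP_r(\vartheta).$$
This operator is monic of order $m$ in $\vartheta$. The coefficients of $P_r$ have degree $r\ell$. They lie in the completed enveloping algebra and act on all modules in $\OCat^1_R$.
We use three published results.
\begin{itemize}
\item[(C1)] The coefficients of the $P_r$ commute with $\g$, and they are central modulo $\hbar$, \cite[Theorem 3.1, Sections 4 and 5]{CM}.
\item[(C2)] The Wakimoto realization depends polynomially on $\kappa$. It expresses the currents through a $\beta\gamma$-system and Heisenberg fields
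$h_i(w)=\sum h_i[r]w^{-r-1}$ commuting with it, where $[h_i[r],h_j[r']]=\kappa r\delta_{ij}\delta_{r,-r'}$, \cite[Chapter 6]{Fr}. At $\kappa=0$ it sends $w^{-m}\mathcal P$ to
$(\partial_w+h_m(w))\cdots(\partial_w+h_1(w))$, \cite{CM}. The vacuum of a Fock module is a highest weight vector whose weight is given by the $h_i[0]$.
\item[(C3)] Let $M_0,\ldots,M_n$ be irreducible polynomial $\g$-modules, and let $t_0,\ldots,t_n\in\C$ be distinct. Then all $\bigotimes M_p$-valued solutions of
$\cdet\bigl(\partial_w-\sum_p\frac{\mathsf E^{(p)}}{w-t_p}\bigr)$ are polynomials in $w$, \cite[Theorem 1.1]{MTV}. Here $\mathsf E^{(p)}$ is the matrix of the $\mathsf E_{ij}$ acting in $M_p$.
\end{itemize}
The formula in (C2) can be rewritten as
\begin{equation}\label{eq:Miura}
\mathcal P\mapsto\prod_{k=m}^{1}\Bigl(\vartheta+h_k[0]-k+1+\sum_{r\neq0}h_k[-r]w^r\Bigr),
\end{equation}
with $k$ decreasing from left to right. So if $\lambda$ has bead positions $a_1,\ldots,a_m$, then $P_0$ acts on $\Delta^1(\lambda)$ by
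$$P(\vartheta)=\prod_k(\vartheta+a_k).$$
The $P_r$ with $r<0$ act on $\Delta^1(\lambda)$ by zero.

\subsection{Relations on coinvariants}
Here $\hbar=0$, and $f$ need not be admissible. Let $\mu\in\Lambda$, and let $P$ be as above. Put $N=n+m$ and
$$\Gamma(\vartheta)=\prod_{j=1}^\ell\prod_{k=1}^N(\vartheta+f_j+k).$$
This polynomial is divisible by $P$. Treating the coefficients of the $P_r$ with $r>0$ as commuting variables, divide with remainder:
\begin{equation}\label{eq:division}
\Gamma(\vartheta)=\Bigl(\sum_{r\geqslant0}w^rK_r(\vartheta)\Bigr)\Bigl(P(\vartheta)+\sum_{r>0}w^rP_r(\vartheta)\Bigr)+\sum_{r>0}w^rB_r(\vartheta),
\end{equation}
where $\deg_\vartheta B_r<m$ and $K_0=\Gamma/P$. The coefficients of $B_r$ are central elements of degree $r\ell$.

\begin{Prop}\label{Prop:vanish}
The coefficients of all $B_r$ act by zero on $\Coinv\Delta^1(\mu)$.
\end{Prop}
\begin{proof}
{\it Step 1}. They act on $\C[\yy_1,\ldots,\yy_n]\otimes S_\mu$ by matrices with entries polynomial in the $\yy_p$ and in $f$. So it is enough to consider a Zariski dense set of values.
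We assume that the $g_j$ are integers with $g_1\leqslant-N$ and $g_j-g_{j+1}\geqslant N$ for $1\leqslant j<\ell$. We specialize the $\yy_p$ to nonzero numbers such that the $t_p=\yy_p^{-\ell}$ are distinct, and we put $t_0=0$.

The $p$th factor $\VV^*$ specializes to $V^*$, with $b\in\g_k$ acting as $\yy_p^k\bar b$. After rescaling the summands $V_j^*$ by powers of $\yy_p$, this is the evaluation module at $t=t_p$.
So the dual of the fiber of $\Coinv\Delta^1(\mu)$ is the space $\Xi$ of $\hat\p^-$-invariant functionals on $(V^*)^{\otimes n}\otimes\Delta^1(\mu)$.

Let $\Delta_\g\subset\Delta^1(\mu)$ be the parabolic Verma module over $\g$ with highest weight $\mu+g$. Let $M_0$ be the dual of its simple quotient. This is a polynomial $\g$-module.
Restriction identifies $\Xi$ with the space of vectors in $V^{\otimes n}\otimes\Delta_\g^*$ on which the parabolic opposite to $\p$ acts by $-g$.
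By the Pieri rule, the lowest weight vectors of weight $-g$ in $V^{\otimes n}\otimes M_0$ are counted by the standard tableaux of shape $\mu$. Their number is $\dim S_\mu=\dim\Xi$, so they make up all of $\Xi$.

{\it Step 2}. Let $b\in\g$. Write $b(w)=b(w)_++b(w)_-$, where $b(w)_+=\sum_{r>0}(bt^{-r})w^{r-1}$. The part $b(w)_-$ acts on $\Delta_\g$ as $b/w$. Under a functional from $\Xi$, the action of $b(w)_+$ on $\Delta^1(\mu)$
can be replaced with that of $\sum_{p\geqslant1}b^{(p)}/(w-t_p)$ on $(V^*)^{\otimes n}$, expanded at $w=0$. The same holds for derivatives in $w$.

Now apply the rule $:\!b(w)F(w)\!:\,=b(w)_+F(w)+F(w)b(w)_-$ repeatedly. On $(V^*)^{\otimes n}\otimes\Delta_\g$, it replaces a normally ordered product of currents with the product of the operators $\sum_{p\geqslant0}b^{(p)}/(w-t_p)$ in the reverse order.
Passing to the dual space restores the order and changes the sign of each factor. Thus $\mathcal P$ acts on $\Xi$ as the expansion at $w=0$ of
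$$\mathcal G=w^m\cdet\Bigl(\partial_w-\sum_{p=0}^n\frac{\mathsf E^{(p)}}{w-t_p}\Bigr).$$

{\it Step 3}. By (C3), the $\Xi$-valued solutions of $\mathcal G$ form a space of polynomials of dimension $m\dim\Xi$. At $w=0$ we have $\mathcal G=P(\vartheta)+O(w)$. At $w=\infty$ the leading term of $\mathcal G$ is
the Capelli determinant of the diagonal action of $\g$. On a simple module with lowest weight $-g$, it equals $\prod_{j=1}^\ell\prod_{k=1}^{s_j}(\vartheta+f_j+k)$.
The order at $0$ of a solution is a root of the first polynomial, and its degree is a root of the second. In the filtration of the solution space by order, or by degree, each root gives a jump of at most $\dim\Xi$.

The intervals $[-f_j-N,-f_j-1]$ are disjoint and move to the right as $j$ grows. The $j$th one contains exactly $s_j$ roots of each of the two polynomials. So the solutions whose exponents all lie in the $j$th interval
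form a subspace of codimension at most $(m-s_j)\dim\Xi$. These $\ell$ subspaces are independent, so they span the solution space. Hence $\Gamma(\vartheta)$ kills all solutions of $\mathcal G$.
The same is then true of its remainder modulo $\mathcal G$. The remainder has order less than $m$, so it is zero.
\end{proof}

\subsection{Darboux coordinates}
Now let $f$ be admissible and fix $\beta$. Put $\OCat^1_{R,\beta}=\OCat^1_{R,\Lambda_\beta}$. Let $A$ be the graded algebra spanned by the homogeneous $R$-linear operators
that are defined on all flat modules in $\OCat^1_{R,\beta}$ and commute with homomorphisms of all degrees between them. The algebra $U^1_R$ and the coefficients of the $P_r$ map to $A$.
The algebra $A$ has no $\hbar$-torsion. An operator lies in $\hbar A$ if and only if it maps each flat $M$ to $\hbar M$. A series in $A$ is said to converge if it converges $\hbar$-adically on each $M_d$.

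\begin{Lem}\label{Lem:A}
The algebra $A$ acts on all modules in $\OCat^1_{R,\beta}$, compatibly with all homomorphisms.
\end{Lem}
\begin{proof}
By (C1), commutation with a coefficient of $P_0$ is nilpotent on the completed enveloping algebra modulo $\hbar^k$. So its generalized eigenspaces in a module killed by $\hbar^k$ are submodules.
Apply this to one coefficient after another and pass to the limit in $k$. We see that every flat module is the direct sum of a module in $\OCat^1_{R,\beta}$ and a module with no simple subquotient labeled by $\Lambda_\beta$.

A torsion $M\in\OCat^1_{R,\beta}$ is a quotient of the flat module $U^1_R\otimes_{U(\hat\p)}M$, hence of its summand in $\OCat^1_{R,\beta}$. The kernel is flat as well, so the action of $A$ descends to $M$.
Fiber products of flat modules are flat. This shows that the action is independent of the presentation and is natural.
\end{proof}

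Let $Z\subset A$ consist of the elements that commute with $\g_0$, and commute with $U^1_R$ modulo $\hbar A$. They act by endomorphisms on the modules in $\OCat^1_\beta$, so $[Z,A]\subset\hbar A$ by Lemma \ref{Lem:A}.
By the Jacobi identity, $Z$ is closed under the bracket $\{z,z'\}=\hbar^{-1}[z,z']$.

Let $\m\subset Z$ be the ideal of elements that kill all simples in $\OCat^1_\beta$. It contains $\hbar$ and all homogeneous elements of nonzero degree, and $\{\m^2,Z\}\subset\m$.
An element of degree $0$ in $1+\m$ is invertible, because the geometric series converges.
Let $\mathfrak J\subset Z$ be the ideal of elements that act by zero on $\Coinv\Delta^1(\mu)$ for all $\mu\in\Lambda_\beta$. It contains all elements of negative degree, since these kill $\Delta^1(\mu)$.

\begin{Lem}\label{Lem:pairing}
There are $\sa_i,\sbb_i\in\mathfrak J$, $i\geqslant1$, such that $\deg\sbb_i=-\deg\sa_i=\deg Y_i$ and $\{\sa_i,\sbb_j\}\equiv\delta_{ij}$ modulo $\m$.
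\end{Lem}
\begin{proof}
Brackets of nonzero degree lie in $\m$, so we can treat each degree $r\ell$, $r>0$, separately. Let $u,v$ be variables. We first compute the scalar by which $\{P_{-r}(v+r),P_r(u)\}$ acts on $L^1(\lambda)$, $\lambda\in\Lambda_\beta$.
It can be read off from the vacuum of the deformed Wakimoto module with the same highest weight. There $\mathcal P$ is given by (\ref{eq:Miura}) up to a multiple of $\hbar$, and the $h_k[r]$ are central modulo $\hbar$.
So, modulo $\hbar$, the bracket can be computed from (\ref{eq:Miura}). On the vacuum, only the terms linear in the nonzero modes contribute. For any $r\neq0$, the linear part of $P_r(u)$ is
$$\sum_jh_j[-r]\prod_{k>j}(u+r+a_k)\prod_{k<j}(u+a_k).$$
Therefore, modulo $\m$,
\begin{align*}
\{P_{-r}(v+r),P_r(u)\}&\equiv\ell r\sum_j\prod_{k>j}(v+a_k)(u+r+a_k)\prod_{k<j}(v+r+a_k)(u+a_k)\\
&=\ell\,\frac{P(v)P(u+r)-P(v+r)P(u)}{v-u}.
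\end{align*}
The sum telescopes because $(v+a_k)(u+r+a_k)-(v+r+a_k)(u+a_k)=r(v-u)$.

Factor $P=FF'$, where $F$ is the product of the $\vartheta+a_k$ over the $a_k$ of height $\leqslant r$. So $\deg F=\epsilon_r$. Modulo $F(u)$ and $F(v)$, the last expression equals
$$\ell\,P(u+r)F'(u)\,\frac{F(v)-F(u)}{v-u}.$$
The coefficient of $w^r$ in (\ref{eq:division}) shows that $B_r(u)\equiv-K_0(u+r)P_r(u)$ modulo $\m^2$ and $P(u)$. Here we lift $B_r$ to $Z$ by ordering its monomials in any way.
Since $K_0P=\Gamma$, we conclude that
$$\{P_{-r}(v+r),B_r(u)\}\equiv-\ell\,\Gamma(u+r)F'(u)\,\frac{F(v)-F(u)}{v-u}\quad\text{modulo }\m,\ F(u),\ F(v).$$

The height of a place depends only on its position, so $F'$ is coprime to $F$. If $-a$ is a root of $F$, then $a-r$ has height $\leqslant0$, and hence $\Gamma(r-a)\neq0$.
Thus $\Gamma(u+r)F'(u)$ is invertible modulo $F(u)$. The coefficient matrix of $(F(v)-F(u))/(v-u)$ is triangular with ones on the antidiagonal.
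So the bracket gives a perfect pairing between the $\epsilon_r$ coefficients of $P_{-r}(v+r)\bmod F(v)$ and the $\epsilon_r$ coefficients of $B_r(u)\bmod F(u)$.
Take the latter for the $\sbb_i$ of degree $r\ell$, and the dual linear combinations of the former for the $\sa_i$. The $\sbb_i$ lie in $\mathfrak J$ by Proposition \ref{Prop:vanish}.
\end{proof}

\begin{Prop}\label{Prop:Darboux}
The elements in Lemma \ref{Lem:pairing} can be chosen so that $[\sa_i,\sbb_j]=\hbar\delta_{ij}$ and $[\sa_i,\sa_j]=[\sbb_i,\sbb_j]=0$.
\end{Prop}
\begin{proof}
All corrections below are homogeneous and lie in $\m^2\cap\mathfrak J$, so they preserve the conclusion of the lemma. Put $\sa=\sa_1$ and $\sbb=\sbb_1$.

{\it Step 1}. We arrange that $\{\sa,\sbb\}=1$. The element $\omega=\{\sa,\sbb\}\in1+\m$ is invertible. Set $Z^{(k)}=\sum_{2i+j\geqslant k}\hbar^i\sbb^jZ$. Since $[\sbb,Z]\subset\hbar Z$, for $z\in Z$ we have
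$$\{\sa,\hbar^i\sbb^{j+1}\omega^{-1}z\}\equiv(j+1)\hbar^i\sbb^jz\quad\text{modulo }Z^{(2i+j+1)}.$$
So we can successively find $z_k\in Z^{(k)}$ of degree $0$, starting with $z_0=\omega^{-1}$, such that $\{\sa,\sbb(z_0+\ldots+z_k)\}\in1+Z^{(k+1)}$.
In a term $\hbar^i\sbb^jz$ of degree $0$, the element $z$ has degree $-j\deg\sbb$, so it kills any given $M_d$ once $j$ is large. Hence $\sum z_k$ converges to an element of $1+\m$.
Replace $\sbb$ with $\sbb\sum z_k$.

{\it Step 2}. The derivations $\partial_{\sbb}=\{\sa,\cdot\}$ and $\partial_{\sa}=\{\cdot,\sbb\}$ now commute, and $\partial_\sbb\sbb=\partial_\sa\sa=1$. Replace each of the remaining elements $z=\sa_k,\sbb_k$, $k>1$, with
$$\sum_{i,j\geqslant0}\frac{(-1)^{i+j}}{i!\,j!}\,\sbb^i\,(\partial_\sbb^i\partial_\sa^jz)\,\sa^j.$$
On a given $M_d$ the sum is finite: $\sa^j$ vanishes for large $j$, and for fixed $j$ the degree of the middle factor tends to $-\infty$ with $i$. The sum is killed by $\partial_\sa$ and $\partial_\sbb$, so it commutes with $\sa$ and $\sbb$.
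Since $\partial_\sa z,\partial_\sbb z\in\m$, it differs from $z$ by an element of $\sbb\m+\m\sa$.

{\it Step 3}. Repeat Steps 1 and 2 for $\sa_2,\sbb_2$ inside the centralizer of $\sa_1,\sbb_1$ in $Z$, and so on. These centralizers are closed under brackets, inverses and limits. Each element is modified only finitely many times.
\end{proof}

\begin{Cor}\label{Cor:free}
For $\mu\in\Lambda_\beta$, the module $\Delta^1(\mu)$ is free over $\C[\sbb_1,\sbb_2,\ldots]$.
\end{Cor}
\begin{proof}
The $\sa_i$ kill $\Delta^1(\mu)$. So the operators $\hbar^{-1}\sa_i$ are defined on $\Delta^1_R(\mu)$, and hence on $\Delta^1(\mu)$. Together with the $\sbb_i$ they satisfy the canonical commutation relations.
A graded module over these relations that is bounded below is a direct sum of Fock modules.
\end{proof}

\section{Proof of Theorem \ref{Thm:main}}\label{S_proof}
\subsection{Non-critical level}
Apply Theorem \ref{Thm:equi} to $\Phi=\Inv$ and the closed sets of Section \ref{SS_main}. Conditions (i) and (ii) hold by Proposition \ref{Prop:action}, and (iii) holds by Proposition \ref{Prop:nondeg}.
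Condition (iv) follows from Lemma \ref{Lem:sum} and Proposition \ref{Prop:compare}. Indeed, only labels from $I$ occur in the sum formula, and those from $I_0$ have $[\Delta(\lambda)]=0$. The same applies to $I'$ and $I'_0$.
The resulting equivalences preserve labels and degrees, hence also the eigenvalues of $C$. Now part (2) of the theorem follows from (\ref{eq:dual}).

\subsection{Critical level}
Take $\sbb_i$ as in Proposition \ref{Prop:Darboux}. The maps $\partial_i=\hbar^{-1}[\cdot,\sbb_i]$ are commuting derivations of $A$ that kill $\g_0$.
Let $\xi_i$ be variables with $\deg\xi_i=\deg Y_i$. For $M\in\OCat^1_{R,\beta}$ set $M[\xi]=M\otimes\C[\xi_1,\xi_2,\ldots]$, and let $u\in A$ act on it by
$$\tilde u=\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}\,\partial^\alpha(u)\otimes\Bigl(\frac{\partial}{\partial\xi}\Bigr)^\alpha,$$
where $\alpha$ runs over multi-indices. The sum is finite on each vector, and $u\mapsto\tilde u$ is multiplicative by the Leibniz rule. So $M[\xi]$ is an object of $\OCat^1_R$, and it is an exact functor of $M$.
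The degree in $\xi$ gives an increasing filtration that starts with the submodule $M$ and whose factors are sums of shifts of $M$.

Define operators on $M[\xi]$ by
$$X_i=\frac{\partial}{\partial\xi_i},\qquad Y_i=\sbb_i\otimes 1+\hbar\xi_i.$$
They satisfy the relations of $\Weyl_\beta$. They also commute with all $\tilde u$, because $[\tilde u,\sbb_i\otimes1]=\hbar\,\widetilde{\partial_iu}$ and $[\tilde u,\xi_i]=-\widetilde{\partial_iu}$. Hence
$$\Phi(M)=\Inv(M[\xi])$$
is a left exact functor to $\OCat^3_R$. By left exactness of $\Inv$,
\begin{equation}\label{eq:kernel}
\Inv(M)=\bigcap_i\ker\bigl(X_i|_{\Phi(M)}\bigr).
\end{equation}
We check the conditions of Theorem \ref{Thm:equi} with $I=I'=\Lambda_\beta$ and $I_0=I'_0=\varnothing$.
Condition (i) is clear, and (iv) follows from Lemma \ref{Lem:sum} and Proposition \ref{Prop:compare}.

Let us check (ii). If $M$ is costandardly filtered or $M=\nabla^1_R(\lambda)$, then the filtration on $M[\xi]$ splits over $\hat\p$, so $M[\xi]$ is a coinduced $\hat\p$-module.
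This gives the exactness. It also shows that $\Phi\nabla^1_R(\lambda)$ is flat with reduction $\Phi\nabla^1(\lambda)$, and that
$$\ch\Phi\nabla^1(\lambda)=\ch\nabla^2(\lambda)\,\ch S(E_\beta)=\ch\nabla^3(\lambda).$$
The component of degree $0$ gives a map $\Phi\nabla^1_R(\lambda)\rightarrow\nabla_R^3(\lambda)$. By (\ref{eq:kernel}) and Proposition \ref{Prop:action}, the joint kernel of the $X_i$ and the $x_p$ on $\Phi\nabla^1(\lambda)$ lies in degree $0$.
So this map is injective modulo $\hbar$, and by the equality of characters it is an isomorphism.

Let us check (iii). At $\hbar=0$ the $X_i$ are central. So the map $\Delta^3(\mu)\rightarrow\Phi\Delta^1(\mu)$ takes values in $\Inv\Delta^1(\mu)$, and it is given by
$$v\otimes F(Y_1,Y_2,\ldots)\mapsto F(\sbb_1,\sbb_2,\ldots)\,\eta_\mu(v),\qquad v\in\Delta^2(\mu),$$
with $\eta_\mu$ as in Section \ref{SS_nondeg}. By Corollary \ref{Cor:free}, $\XX=\XX(\Delta^1(\mu))$ is a graded free module over $\C[\sbb_1,\sbb_2,\ldots]$. Since $\sbb_i\in\mathfrak J$, the projection $\theta$ kills $\sum\sbb_i\XX$.
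For $\kappa=0$ an admissible $f$ is dominant, so $\theta\circ\eta_\mu$ is injective by Proposition \ref{Prop:nondeg}. Thus $\eta_\mu$ takes a homogeneous basis of $\Delta^2(\mu)$ to vectors that are linearly independent modulo $\sum\sbb_i\XX$.
These vectors are part of a basis of the free module $\XX$. Hence our map is injective.

By Theorem \ref{Thm:equi}, $\Phi:\OCat^1_\beta\rightarrow\OCat^3_\beta$ is an equivalence preserving the labeled standard, costandard and simple objects. The same is true of
$\Psi(M)=\Phi(M^\vee)^\vee$. The duality swaps $X_i$ and $Y_i$, so (\ref{eq:dual}) and (\ref{eq:kernel}) give $\Coinv(M)\cong\Psi(M)/\sum_iY_i\Psi(M)$.
This completes the proof of Theorem \ref{Thm:main}. \qed

\end{document}
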